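\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.0cm,top=3.5cm,bottom=3.5cm,right=3.0cm]{geometry}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inter}{\operatorname{int}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\dint{\,\textup{d}}
\def\one{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Random polytopes: a Lindeberg--Feller theorem\\ for intrinsic volumes in arbitrary convex bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

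\begin{abstract}
\noindent The order of the variance of every intrinsic volume of a random polytope is determined in an arbitrary convex body. A central limit theorem is proved under a Lindeberg condition that involves only the floating body. The condition is equivalent to joint asymptotic normality at two sample sizes, and for the mean width it is equivalent to the central limit theorem itself. The main tool is a Hardy inequality for caps.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\RR^n$, $n\ge2$, be a convex body of volume one. Let $X_1,X_2,\ldots$ be independent uniform points of $K$, and let $K_N$ be the convex hull of the first $N$ of them. We study the fluctuations of the intrinsic volumes $V_j(K_N)$, $j\in\{1,\ldots,n\}$.

These are well understood when $\partial K$ is twice differentiable with positive curvature. B\'ar\'any, Fodor and V\'igh \cite{BFV} showed that the variance then has order $N^{-(n+3)/(n+1)}$. Central limit theorems are due to Reitzner \cite{Reitzner} and Vu \cite{Vu} for the volume, to Calka, Schreiber and Yukich \cite{CSY} for Poisson points in a ball, and to Th\"ale, Turchi and Wespi \cite{TTW} and Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} for all $j$. Without smoothness, the literature deals mostly with the volume. We mention the work of B\'ar\'any and Reitzner on variance lower bounds and on polytopes \cite{BR1,BR2}, and the planar theorems of Pardon \cite{Pardon}, see also \cite{Thaele}. For $j<n$, the order of the variance of the mean width is known if a ball rolls freely in $K$ \cite{BFRV}, and Br\"aker and Hsing \cite{BH} found that the perimeter of a random polygon in a polygon is not asymptotically normal. Some condition on $K$ is therefore needed, and our aim is to identify it.

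We write $a\ll b$ if $a\le cb$ with a constant $c$ depending only on $n$ and $K$, and $a\asymp b$ if $a\ll b\ll a$. The sample size is always assumed to be large. Let $K_{(t)}$ be the floating body of $K$, which remains when all caps of volume $t$ are cut off, and let square brackets denote convex hulls. Fix $j$ and put
\[
\Delta_N(x):=V_j\bigl([K_{(1/N)},x]\bigr)-V_j\bigl(K_{(1/N)}\bigr)\,,\qquad \Sigma_N^2:=N\int_K\Delta_N(x)^2\dint x\,.
\]
Thus $\Delta_N(x)$ is the gain from adding one point to the floating body. Our results say that this deterministic function governs the fluctuations of $V_j(K_N)$.

\begin{theorem}\label{thm:var}
For every convex body $K$ and every $j\in\{1,\ldots,n\}$ one has $\Var V_j(K_N)\asymp\Sigma_N^2$.
\end{theorem}

\begin{theorem}\label{thm:clt}
Let $K$ be any convex body, let $j\in\{1,\ldots,n\}$, and put $W_N:=(V_j(K_N)-\EE V_j(K_N))/\sqrt{\Var V_j(K_N)}$. Consider the following statements, as $N\to\infty$.
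\begin{itemize}
\item[\rm(L)] For every $\eps>0$, \ $\displaystyle \frac{N}{\Sigma_N^{2}}\int_K\Delta_N(x)^2\,\one\{\Delta_N(x)>\eps\Sigma_N\}\dint x\to0$.
\item[\rm(J)] For every $\gamma>1$, each subsequential limit in distribution of $(W_N,W_{\lfloor\gamma N\rfloor})$ is a possibly degenerate Gaussian vector.
\item[\rm(C)] $W_N$ converges in distribution to a standard Gaussian random variable.
\end{itemize}
Then {\rm(L)} and {\rm(J)} are equivalent and imply {\rm(C)}. If $j=1$, all three statements are equivalent.
\end{theorem}

Condition (L) is Lindeberg's condition for the independent variables $\Delta_N(X_1),\ldots,\Delta_N(X_N)$. It always holds for $j=n$, as we note at the end of Section \ref{sec:main}, so its interest lies in the case $j<n$. We leave open whether (C) alone implies (L) for $2\le j\le n-1$, and we do not obtain rates of convergence.

The criterion shows that much less than two derivatives is needed. Put
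\[
\alpha_{n,j}:=\frac{(n+3)(n-j)-(n-1)}{2(n+1)(n-j)+(n-1)}\,,\qquad\text{so that}\qquad \alpha_{n,j}\le\alpha_{n,1}=\frac{n+2}{2n+3}\le\frac47\,.
\]

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(a)] Let $\partial K$ be of class $C^{1,\alpha}$, where $0<\alpha\le1$ and $\alpha>\alpha_{n,j}$. If $j>1$, assume also that the Gaussian curvature is positive on a set of positive measure. Then {\rm(C)} holds.
\item[\rm(b)] If a ball rolls freely in $K$, then {\rm(C)} holds and $\Var V_j(K_N)\asymp N^{-\frac{n+3}{n+1}}$ for all $j$.
\item[\rm(c)] For $j=1$ and every $0<\alpha<\frac{n+2}{2n+3}$ there is a body of class $C^{1,\alpha}$, smooth and positively curved except at one point, for which {\rm(C)} fails.
\end{itemize}
\end{corollary}

As in \cite{TTW}, we combine floating bodies with difference operators and Stein's method. The new difficulty is that a point near $\partial K$ may lie in unboundedly many essentially different caps of volume $1/N$, and these caps contribute very unequally to $V_j$. We overcome it with an $L^2$ inequality for averages over caps, Proposition \ref{prop:hardy}. For an interval this is Hardy's inequality; analogues on homogeneous cones were studied in \cite{Ostrogorski}.

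Section \ref{sec:back} gathers background material and Section \ref{sec:geo} contains the geometric estimates. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:mw}, and the corollary in Section \ref{sec:cor}.

\section{Background material}\label{sec:back}

The letter $c$ stands for a sufficiently large constant whose value may change at each occurrence. We write $|\cdot|$ for the volume of the appropriate dimension and $P|L$ for the orthogonal projection of $P$ onto a subspace $L$. We assume that $0\in\inter K$.

\subsection*{Caps.}
Let $\cL$ be the cone of affine functions that are non-negative on $K$. A cap is a set $C=K\cap\{\ell\le1\}$, where $\ell\in\cL$ vanishes at some point of $K$, called an apex. Its base is the hyperplane $\{\ell=1\}$, its width is $1/\|\nabla\ell\|$, and $C^r:=K\cap\{\ell\le r\}$. Homotheties centred at an apex show that, for $r\ge1$ and affine $q$,
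\begin{equation}\label{eq:cap}
|C^r|\le r^n|C|\,,\qquad\text{and}\qquad |q|\le1\text{ on }C\ \Longrightarrow\ |q|\le1+2\ell\text{ on }K\,.
\end{equation}
Let $\ell\ge0$ be affine on a convex body $Q$, with maximum $m$ at $p$. Since $\ell\ge\theta m$ on $\theta p+(1-\theta)Q$,
\begin{equation}\label{eq:slab}
|Q\cap\{\ell<\theta m\}|\le n\theta|Q|\,,\qquad 0\le\theta\le1\,.
\end{equation}

\subsection*{Floating bodies and Macbeath regions.}
Let $v(x)$ be the infimum of the volumes of the caps containing $x\in K$, so that $K_{(t)}=\{v\ge t\}$. The function $v$ is continuous and vanishes on $\partial K$, and $v^{1/n}$ is concave by the Brunn--Minkowski inequality. By Gr\"unbaum's inequality, $v\ge|Q|/3$ at the centroid of any convex body $Q\subset K$. For $y\in\inter K$ we select, measurably, a cap $C(y)=K\cap\{\ell_y\le1\}$ of volume $v(y)$ with $\ell_y(y)=1$. For $r>0$ and $A\ge1$ put
\begin{align*}
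M^r(y)&:=y+r\bigl((K-y)\cap(y-K)\bigr)=\{x:|\ell(x)-\ell(y)|\le r\ell(y)\text{ for all }\ell\in\cL\}\,,\\
B_A(y)&:=\{x\in K:\ell(x)\le A\ell(y)\text{ for all }\ell\in\cL\}\,.
\end{align*}
The set $M^1(y)$ is the Macbeath region of $y$. By B\'ar\'any and Larman \cite{BL},
\begin{equation}\label{eq:BL}
|M^1(y)|\asymp v(y)\,,\qquad t\Bigl(\log\frac1t\Bigr)^{n-1}\ll|K\setminus K_{(t)}|\ll t^{\frac2{n+1}}\quad\text{for small }t\,.
\end{equation}
We write $x\sim_Ay$ if $x\in B_A(y)$ and $y\in B_A(x)$. The following facts are immediate and will be used without comment. The set $B_A(y)$ is convex and lies in $M^A(y)$, so that $|B_A(y)|\ll A^nv(y)$. If $x\in B_A(y)$, then $B_{A'}(x)\subset B_{AA'}(y)$, and $v(x)\le A^nv(y)$ because $y\in\frac1Ax+(1-\frac1A)K$. If $x\in M^{1/2}(y)$, then $x\sim_2y$.

\begin{lemma}\label{lem:basic}
Let $x,y\in\inter K$.
\begin{itemize}
\item[\rm(a)] Every cap $C$ containing $y$ lies in $B_A(y)$ with $A\ll|C|/v(y)$.
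\item[\rm(b)] If $x\in B_A(y)$ and $v(x)\ge v(y)/A$, then $x\sim_{cA^{n+1}}y$.
\item[\rm(c)] For $0<s\le1/3$ there is $x'$ with $v(x')=s$ and $x'\sim_Ax$, where $A\ll s/v(x)+v(x)/s$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\ell\in\cL$ be non-constant, with maximum $m$ on $C^2$. We have $M^1(y)\subset C^2$, and $\ell<\ell(y)$ on half of $M^1(y)$. So \eqref{eq:cap} and \eqref{eq:slab} give $|M^1(y)|/2\le n2^n|C|\,\ell(y)/m$. Now use \eqref{eq:BL}.

(b) Both points lie in $C^A(y)$, whose volume is at most $A^{n+1}v(x)$. Apply (a).

(c) The function $v$ takes the value $s$ on $C(x)$ if $s\le v(x)$. Otherwise it does so on the cap $C^r(x)$ of volume $3s$. Apply (a) again.
\end{proof}

Let $b(y)$ be the distance from $y$ to $\partial K$. Clearly $b(x)\le Ab(y)$ for $x\in B_A(y)$. A cap of width $b\ll1$ contains a point $x$ with $b(x)\gg b$, on the segment from an apex to $0$. Hence Lemma \ref{lem:basic}(a) gives
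\begin{equation}\label{eq:width}
b(y)\asymp b\qquad\text{if $y$ lies in a cap $C\ne K$ of width $b$ and }v(y)\gg|C|\,.
\end{equation}

\subsection*{Intrinsic volumes.}
A flat will mean an affine subspace of dimension $n-j$. By the formulas of Crofton and Kubota \cite{Schneider}, $V_j(P)=\mu\{E:E\cap P\ne\emptyset\}$ for compact convex $P$. The measure $\mu$ on flats is obtained, up to a constant, by choosing $L=E^\perp$ according to the Haar probability measure and the point $E\cap L$ according to Lebesgue measure on $L$. We need two standard facts. The subspaces $L$ making an angle at most $\theta\le1$ with a given vector have Haar measure $\asymp\theta^{n-j}$. An affine map with invertible linear part $T$ changes $\mu$ by a factor of at most $\max\{\|T\|,\|T^{-1}\|\}^c$; this follows from the Blaschke--Petkantschin formula.

Only flats that meet $\inter K$ matter. For such a flat $E$, let $z(E)$ be a measurably chosen maximiser of $v$ on $E\cap K$, and put $v(E):=v(z(E))$. Separating $E$ from the open convex set $\{v>v(E)\}$, we find a cap $C(E)=K\cap\{\ell_E\le1\}$ with $\ell_E=1$ on $E$ and $v\le v(E)$ on $C(E)$. In particular, $|C(E)|\le3v(E)$. We say that a cap \emph{shields} $E$ if its half-space contains $E$.

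\subsection*{Poisson processes and normal approximation.}
Let $F$ be a bounded functional of a Poisson process $\eta$ on $K$ with intensity $\lambda$, and let $D_xF:=F(\eta\cup\{x\})-F(\eta)$. The Fock space representation and the Poincar\'e inequality \cite{LP} give
\begin{equation}\label{eq:poincare}
\lambda\int_K(\EE D_xF)^2\dint x\le\Var F\le\lambda\int_K\EE(D_xF)^2\dint x\,.
\end{equation}
Next, let $\xi_i$ be finitely many centred random variables with a dependency graph of degree less than $D$, and let $s^2>0$ be the variance of their sum. By \cite[Theorem 3.6]{Ross}, the Wasserstein distance between $s^{-1}\sum\xi_i$ and a standard Gaussian random variable is at most
\begin{equation}\label{eq:stein}
D^2s^{-3}\sum\EE|\xi_i|^3+3D^{3/2}s^{-2}\Bigl(\sum\EE\xi_i^4\Bigr)^{1/2}.
\end{equation}

\section{Geometric estimates}\label{sec:geo}

\subsection*{Weights.}
For $x\in\inter K$ and $0<\eps\le1/2$, let $\cF_\eps(x)$ be the set of flats $E$ that meet $M^\eps(x)$ and satisfy $E\cap K\subset C^2(x)$. For these flats $z(E)\in C^2(x)$ and $v(E)\ge2^{-n}v(x)$. By Lemma \ref{lem:basic}(a) there is therefore a constant $A_0$ such that $z(E)\sim_{A_0}x$. We define the \emph{weight} of $x$ by
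\[
w(x):=\mu\{E:z(E)\sim_{A_0}x\}\,.
\]

\begin{lemma}\label{lem:doubling}
We have $\mu\{E:z(E)\sim_Ax\}\ll(A/\eps)^c\mu(\cF_\eps(x))$. In particular, the left-hand side is $\ll A^cw(x)$, and $w(y)\ll A^cw(x)$ whenever $y\sim_Ax$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\ell_x(0)$ and let $c_1$ be a large constant. Suppose first that $\Lambda\le c_1A^2$. Since $\ell_x\ll\Lambda$ on $K$, \eqref{eq:cap} gives $v(x)\gg A^{-2n}$. The set $M^\eps(x)$ contains a ball of radius $\gg\eps v(x)$ around $x$, and $\|\nabla\ell_x\|\ll1/v(x)$. So $\cF_\eps(x)$ contains every flat that passes within $\eps v(x)/c$ of $x$ and whose orthogonal complement makes an angle at most $v(x)/c$ with $\nabla\ell_x$. Thus $\mu(\cF_\eps(x))\gg(\eps/A)^c$. This suffices, as the left-hand side is at most $V_j(K)$.

Now let $\Lambda>c_1A^2$ and $0<\delta<1$. Let $T$ be the linear map that fixes the vectors orthogonal to $\nabla\ell_x$ and multiplies the vector $x$ by $\delta$, and put $\Psi(y):=x+\delta T(y-x)$. The base of $C(x)$ has distance $\gg1$ from $0$, so $\|T\|\ll1$ and $\|T^{-1}\|\ll1/\delta$. It is therefore enough to show, for $\delta=\eps/(cA^2)$, that $\Psi(E)\in\cF_\eps(x)$ whenever $z:=z(E)\sim_Ax$.

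By Lemma \ref{lem:basic}(a), $\ell_E\ll A$ on $C(x)$ and $\ell_x\ll A$ on $C(E)$. By \eqref{eq:cap}, $\ell_E\ll A(1+\ell_x)$ and $\ell_x\ll A(1+\ell_E)$ on $K$. Also $\ell_E(x)\le A$. If $c_1$ is large, it follows that $\beta:=(\ell_E(0)-\ell_E(x))/(\Lambda-1)$ satisfies $1/A\ll\beta\ll A$. The affine function $q:=\ell_E-1-\beta(\ell_x-1)$ has $q(0)=q(x)$, and $|q|\ll A(1+\ell_x)$ on $K$. If $y\in E$ and $y':=\Psi(y)\in K$, then
\[
|\ell_x(y')-1|=\frac{\delta^2}{\beta}\,|q(y)|=\frac{\delta^2}{\beta}\,\Bigl|q(x)+\frac{q(y')-q(x)}{\delta}\Bigr|\ll\delta A^2(1+\ell_x(y'))\,.
\]
Hence $y'\in C^2(x)$. Finally,
\[
T(z-x)=(z-x)+(1-\delta)(\ell_x(z)-1)\frac{x}{\Lambda-1}\,.
\]
Here $z\in M^A(x)$, $|\ell_x(z)-1|\le A$ and $x-x/(\Lambda-1)\in C^2(x)\subset M^c(x)$. So $\Psi(z)\in M^{c\delta A}(x)\subset M^\eps(x)$.
\end{proof}

From now on $t:=1/N$. Choose a maximal set of points $x_i$ with $v(x_i)=t$ for which the regions $M^{1/2}(x_i)$ are pairwise disjoint, and put
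\[
w_i:=w(x_i)\,,\qquad\sigma^2:=\sum_iw_i^2\,,\qquad w_*:=\max_iw_i\,.
\]
By maximality, every point with $v=t$ is in relation $\sim_3$ with some $x_i$. Together with Lemma \ref{lem:basic}(c) and a comparison of volumes, this gives
\begin{equation}\label{eq:net}
t/A\le v(x)\le At\ \Longrightarrow\ x\sim_{cA}x_i\text{ for some }i\,,\qquad\text{and}\qquad\#\{i:x_i\sim_Ax\}\ll A^c\text{ for all }x\,.
\end{equation}
Applying this and Lemma \ref{lem:doubling} to a fixed interior point, we also see that $\sigma\gg N^{-c}$.

\subsection*{A Hardy inequality for caps.}

\begin{proposition}\label{prop:hardy}
For $A\ge1$, the operator $T_Ag(y):=v(y)^{-1}\int_{B_A(y)}g(x)\dint x$ has norm $\ll A^{(n+1)/2}$ on $L^2(K)$.
\end{proposition}

\begin{proof}
Let $g\ge0$ be bounded. Identify affine functions with vectors of $\RR^{n+1}$ through $\ell(x)=\langle(x,1),\ell\rangle$. We claim that
\begin{equation}\label{eq:planch}
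\int_\cL\Bigl(\int_{K\cap\{\ell\le1\}}g\Bigr)^2\dint\ell\ll\|g\|_2^2\,.
\end{equation}
Take a smooth, compactly supported $\varphi$ on $\RR$ with $\varphi\ge0$ on $[0,\infty)$ and $\varphi\ge1$ on $[0,2]$. By changing $\varphi$ on $(-\infty,0)$ we can make its moments of orders $0,\ldots,n$ vanish. Then $\varphi(r)=\int\psi(s)e^{\mathrm{i}sr}\dint s$ with a Schwartz function $\psi$ satisfying $\psi(s)=O(|s|^{n+1})$.

Define $G(r(x,1)):=g(x)$ for $x\in K$ and $1\le r\le2$, and $G:=0$ elsewhere on $\RR^{n+1}$. With $\widehat G(\ell):=\int G(X)e^{\mathrm{i}\langle X,\ell\rangle}\dint X$, put
\[
\Phi(\ell):=\int G(X)\varphi(\langle X,\ell\rangle)\dint X=\int\psi(s)\widehat G(s\ell)\dint s\,.
\]
By the theorems of Minkowski and Plancherel,
\[
\|\Phi\|_2\ll\|G\|_2\int|\psi(s)|\,|s|^{-(n+1)/2}\dint s\ll\|g\|_2\,.
\]
If $\ell\in\cL$, then $\langle X,\ell\rangle\ge0$ on the support of $G$, so the values of $\varphi$ on $(-\infty,0)$ are not used. Hence $\Phi(\ell)\ge\int_{K\cap\{\ell\le1\}}g$, and \eqref{eq:planch} follows.

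For $y\in\inter K$, let $S(y)$ be the set of all functions $1+\ell_y+q$ with $q$ affine and $|q|\le1/4$ on $C(y)$. By John's theorem, $|S(y)|\asymp1/v(y)$. By \eqref{eq:cap}, each $\ell\in S(y)$ satisfies $\ell\ge\ell_y/2$ on $K$, and $\ell(y)\le3$. Thus $\ell\in\cL$, $B_A(y)\subset\{\ell\le3A\}$ and $y\in K\cap\{\ell\le3\}\subset C^6(y)$. The last relation shows that $\int_K\one\{\ell\in S(y)\}\,v(y)^{-1}\dint y\le6^n$ for every $\ell$. Consequently,
\[
\|T_Ag\|_2^2\ll\int_K\frac1{v(y)}\int_{S(y)}\Bigl(\int_{K\cap\{\ell\le3A\}}g\Bigr)^2\dint\ell\dint y\ll\int_\cL\Bigl(\int_{K\cap\{\ell\le3A\}}g\Bigr)^2\dint\ell\,.
\]
Rescaling $\ell$ in \eqref{eq:planch} completes the proof.
\end{proof}

All difference operators will be bounded in terms of the functions
\[
H_A(x):=\mu\{E:t/A\le v(E)\le At,\ x\in B_A(z(E))\}\,.
\]

\begin{lemma}\label{lem:H}
For $A\ge1$ and $0<\eps\le1/2$,
\[
N\int_KH_A^2\ll A^c\sigma^2\,,\qquad N\int_{\{v<\eps t\}}H_A^2\ll\frac{A^c\sigma^2}{(\log\eps)^2}\,,\qquad\sup_{\{v\ge\eps t\}}H_A\ll(A/\eps)^cw_*\,.
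\]
\end{lemma}

\begin{proof}
Put $G_A:=\sum_iw_i\one_{B_A(x_i)}$. By \eqref{eq:net} and Lemma \ref{lem:doubling}, $H_A\ll A^cG_{cA^2}$, so it suffices to treat $G_A$. The third bound follows from Lemma \ref{lem:basic}(b) and \eqref{eq:net}.

The adjoint of $T_A$ is $T_A^*f(x)=\int_K\one\{x\in B_A(y)\}f(y)v(y)^{-1}\dint y$. For $f:=\sum_iw_i\one_{M^{1/2}(x_i)}$ we have $G_A\ll T_{2A}^*f$ and $\|f\|_2^2\ll t\sigma^2$. Proposition \ref{prop:hardy} gives the first bound.

For the second we may assume that $\eps$ is small. Let $x\in B_A(x_i)$ with $0<v(x)<\eps t$. Along the segment from $x$ to $(x+x_i)/2$, the function $v$ passes from below $\eps t$ to at least $2^{-n}t$. Since $v$ varies by a bounded factor on each region $M^{1/2}(y)$, the segment contains $\gg\log(1/\eps)$ points $y$ for which these regions are disjoint. Every $z$ in such a region satisfies $x\in B_4(z)$ and $z\in B_{2A}(x_i)$, and the integral of $1/v$ over the region is $\gg1$. Summing over $i$, we obtain $\log(1/\eps)\,G_A(x)\ll T_4^*G_{2A}(x)$. Apply Proposition \ref{prop:hardy} once more.
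\end{proof}

\subsection*{A covering lemma.}

\begin{lemma}\label{lem:cover}
Let $\cC$ be a family of caps with volumes in $[s/2,s]$, and let $0<\delta\le1$. The measure of the flats $E$ that satisfy $v(E)\le\delta s$ and are shielded by a member of $\cC$ is
\[
\ll\delta^{1/n}\,\mu\{E:s/c\le v(E)\le s,\ B_c(z(E))\text{ contains a member of }\cC\}\,.
\]
\end{lemma}

\begin{proof}
We prove the inequality for each fixed $L=E^\perp$. Only the caps $C\in\cC$ with normal in $L$ are relevant. Let $y_C$ be the centroid of $C$ and put $Q_C:=M^{1/n}(y_C)$. Then $v(y_C)\ge s/6$. Also $Q_C\subset C$, because the function defining $C$ is at most $n/(n+1)$ at $y_C$. If a flat $E$ orthogonal to $L$ meets $Q_C$, then $E\cap K\subset C$ and $s/c\le v(E)\le s$. By Lemma \ref{lem:basic}(a), $C\subset B_c(z(E))$ and $z(E)\sim_cy_C$. In particular, $E$ is counted on the right-hand side.

Choose a maximal family $C_1,\ldots,C_m$ for which the projections $Q_{C_k}|L$ are disjoint. For any relevant $C$, some flat orthogonal to $L$ meets both $Q_C$ and one of the $Q_{C_k}$. Hence $y_C\sim_cy_{C_k}$ and $C\subset B^{(k)}:=B_c(y_{C_k})$. Moreover, the volume of $B^{(k)}|L$ is at most a constant times that of $Q_{C_k}|L$.

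By concavity, $v\ge\theta^ns/6$ on $(1-\theta)B^{(k)}+\theta y_{C_k}$. Taking $\theta=\min\{1,(7\delta)^{1/n}\}$, we see that the flats with $v(E)\le\delta s$ occupy a proportion $\ll\delta^{1/n}$ of $B^{(k)}|L$. Now sum over $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:var} and of the first part of Theorem \ref{thm:clt}}\label{sec:main}

We first work with a Poisson process $\eta$ on $K$ whose intensity lies in $[N,\gamma N]$; constants may depend on an upper bound for $\gamma$. Put $\Pi:=[\eta]$, and call a set \emph{empty} if it contains no point of $\eta$. Let $I_E$ be the indicator of the event $E\cap\Pi=\emptyset$, which occurs exactly when an empty cap shields $E$. For a measurable set $\cA$ of flats put $Z(\cA):=\int_\cA I_E\,\mu(\mathrm dE)$. Taking all flats that meet $\inter K$ gives $Z=V_j(K)-V_j(\Pi)$. Note that $D_xI_E\ne0$ implies that an empty cap shields $E$ and contains $x$.

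\begin{lemma}\label{lem:empty}
The probability that a measurable set $S\subset K$ contains an empty cap of volume at least $s$ is $\ll|S|\,s^{-1}e^{-Ns/c}$. The same holds with $X_1,\ldots,X_N$ in place of $\eta$.
\end{lemma}

\begin{proof}
Let $C$ be such a cap and let $y_0$ be the centroid of $C^{1/2}$. Every point $y$ of $(C^{1/2}+y_0)/2$ satisfies $v(y)\ge s/c$ and $M^1(y)\subset C$. So the points $y\in S$ with $v(y)\ge s/c$ and $M^1(y)$ empty fill a volume $\gg s$. The expectation of this volume is at most $|S|e^{-Ns/c}$, and Markov's inequality applies.
\end{proof}

\begin{lemma}\label{lem:approx}
\begin{itemize}
\item[\rm(a)] $\Var Z(\cA)\ll\sigma^2$, uniformly in $\cA$.
\item[\rm(b)] For every $\eps>0$ there are $A\ge1$, independent of $N$, and indicators $I_E'$ with the following properties. The variable $I_E'$ vanishes unless $t/A\le v(E)\le At$, and it depends only on the points $y\in\eta$ with $y\sim_Az(E)$. For every $\cA$, the variable $Z'(\cA):=\int_\cA I_E'\,\mu(\mathrm dE)$ satisfies $\Var(Z(\cA)-Z'(\cA))\le\eps^2\sigma^2$.
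\item[\rm(c)] Let $\eta$ and $\tilde\eta$ be independent, with intensities $N$ and $hN$, where $h\le1$. Then
\[
\Var\bigl(V_j([\eta\cup\tilde\eta])-V_j([\eta])\bigr)\ll h^{1/c}\sigma^2\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\delta\le1$. We write $\|\cdot\|$ for the norm of $L^2(\PP)$.

\emph{Flats with $v(E)<\delta t$.} Let $\cA$ consist of such flats. Let $\cC_0$ be the family of caps of volume $t$ containing $x$. For $k\ge1$, let $\cC_k$ be the family of empty caps that contain $x$ and have volume in $[2^{k-1}t,2^kt]$. If $D_xI_E\ne0$, then a member of some $\cC_k$ shields $E$. Apply Lemma \ref{lem:cover} to each $\cC_k$. For a flat with $v(E)\asymp2^kt$ and $k\ge1$, the probability that $B_c(z(E))$ contains a member of $\cC_k$ is $\ll e^{-2^k/c}$ by Lemma \ref{lem:empty}, and it is zero unless $x\in B_c(z(E))$. Minkowski's inequality gives
\[
\|D_xZ(\cA)\|\ll\delta^{1/n}\sum_{k\ge0}e^{-2^k/c}H_{c2^k}(x)\,.
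\]
By \eqref{eq:poincare} and Lemma \ref{lem:H},
\begin{equation}\label{eq:small}
\Var Z(\cA)\ll\delta^{2/n}\sigma^2\,.
\end{equation}

\emph{Flats with $v(E)\ge\delta t$.} Let $R_E$ be the supremum of $t$ and of the volumes of the empty caps containing $z(E)$. Put $B^E:=B_{cR_E/v(E)}(z(E))$ if $v(E)\le R_E$, and $B^E:=\emptyset$ otherwise. By Lemma \ref{lem:basic}(a), every empty cap shielding $E$ lies in $B^E$. Lemmas \ref{lem:basic}(a) and \ref{lem:empty}, applied to dyadic ranges of volumes, show that
\begin{equation}\label{eq:tail}
\PP(R_E>rt)\ll\delta^{-c}e^{-r/c}\,,\qquad r\ge1\,.
\end{equation}
Let $\Omega_E$ be events of probability at most $p$. Splitting according to the dyadic size of $R_E/t$ and using the inequalities of Minkowski and Cauchy--Schwarz, we get
\[
\Bigl\|\int_{\{v(E)\ge\delta t\}}\one_{\Omega_E}\one\{x\in B^E\}\,\mu(\mathrm dE)\Bigr\|\ll\delta^{-c}p^{1/4}\sum_{k\ge0}e^{-2^k/c}H_{c2^k/\delta}(x)\,.
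\]
Hence, by Lemma \ref{lem:H},
\begin{equation}\label{eq:large}
N\int_K\Bigl\|\int_{\{v(E)\ge\delta t\}}\one_{\Omega_E}\one\{x\in B^E\}\,\mu(\mathrm dE)\Bigr\|^2\dint x\ll\delta^{-c}p^{1/2}\sigma^2\,.
\end{equation}

(a) Since $|D_xI_E|\le\one\{x\in B^E\}$, this follows from \eqref{eq:poincare}, \eqref{eq:small} and \eqref{eq:large} with $\delta=p=1$.

(b) For $v(E)<\delta t$ put $I_E':=0$. By \eqref{eq:small}, the resulting error has variance $\ll\delta^{2/n}\sigma^2$. For the other flats, let $I_E^r$ indicate that an empty cap of volume at most $rt$ shields $E$. Then
\[
|D_x(I_E-I_E^r)|\le\one\{R_E>rt\}\,\one\{x\in B^E\}\,.
\]
By \eqref{eq:tail} and \eqref{eq:large}, replacing $I_E$ by $I_E^r$ causes an error of variance $\ll\delta^{-c}e^{-r/c}\sigma^2$.

The variable $I_E^r$ vanishes if $v(E)>rt$, and it depends only on the points in $B:=B_{cr/\delta}(z(E))$. Let $I_E'$ be $I_E^r$ computed after deleting the points of $\eta$ in $B^0:=B\cap\{v<\theta t\}$, where $0<\theta\le1/2$. By the concavity of $v^{1/n}$, we have $|B^0|\ll(\theta/\delta)^{1/n}|B|$. Furthermore,
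\[
|D_x(I_E^r-I_E')|\le\one\{x\in B^0\}+\one\{x\in B\}\,\one\{\eta\cap B^0\ne\emptyset\}\,.
\]
By Lemma \ref{lem:H}, this last replacement causes an error of variance $\ll(r/\delta)^c\bigl((\log\theta)^{-2}+\theta^{1/n}\bigr)\sigma^2$. Choose first $\delta$, then $r$, then $\theta$. The locality of $I_E'$ follows from Lemma \ref{lem:basic}(b).

(c) The flats with $v(E)<\delta t$ contribute a variance $\ll\delta^{2/n}\sigma^2$, by \eqref{eq:small}. For the others, apply the Poincar\'e inequality to $J_E:=I_E(\eta)-I_E(\eta\cup\tilde\eta)$ as a functional of the pair $(\eta,\tilde\eta)$, with $B^E$ defined from $\eta$. Adding $x$ to $\tilde\eta$ changes $J_E$ only if $x\in B^E$. By \eqref{eq:large}, this contributes $\ll h\delta^{-c}\sigma^2$. Adding $x$ to $\eta$ changes $J_E$ only if $x\in B^E$ and $\tilde\eta$ meets $B^E$. By \eqref{eq:tail} the latter event has probability $\ll h\delta^{-c}$, so this contributes $\ll h^{1/2}\delta^{-c}\sigma^2$. Take for $\delta$ a small power of $h$.
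\end{proof}

Using \eqref{eq:net}, assign each flat with $t/A\le v(E)\le At$ to an index $i$ with $z(E)\sim_{cA}x_i$. This gives a decomposition
\begin{equation}\label{eq:sum}
Z'(\cA)-\EE Z'(\cA)=\sum_i\xi_i\,,\qquad|\xi_i|\ll A^cw_i\,,
\end{equation}
in which the centred variables $\xi_i$ have a dependency graph of degree $\ll A^c$. Colouring the graph splits the sum into $\ll A^c$ sums of independent variables, so its fourth moment is $\ll A^c\sigma^4$. Since $\eps$ is arbitrary in Lemma \ref{lem:approx}(b),
\begin{equation}\label{eq:ui}
\text{the variables }\sigma^{-2}(Z(\cA)-\EE Z(\cA))^2\text{ are uniformly integrable.}
\end{equation}

\begin{lemma}\label{lem:lower}
There are sets $S_i\subset K$ of volume $\asymp t$, with each point lying in $\ll1$ of them, such that the following holds for $x\in S_i$. We have $\Delta_N(x)\gg w_i$. Moreover, with probability $\gg1$, the flats with $z(E)\sim_cx_i$ that miss $\Pi$ and meet $[\Pi,x]$ have measure $\gg w_i$.
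\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(a) there is a constant $r\ge2$ such that $C^2(y)\subset C^r(x)$ whenever $y\in C^2(x)$. Choose $x_i'\sim_cx_i$ with $v(x_i')=(2r)^{-n}t/2$, and put $S_i:=M^{1/2}(x_i')$. The overlap is bounded by \eqref{eq:net}. For $x\in S_i$ we have $|C^r(x)|<t$, so $C^r(x)$ misses $K_{(t)}$.

Choose $y'\sim_cx$ with $v(y')=2^nt$. Then $M^{1/2}(y')\subset K_{(t)}$. By John's theorem, $M^{1/2}(y')$ contains $n+1$ disjoint sets of volume $\gg t$ such that the convex hull of any choice of one point from each contains $M^{1/c}(y')$. Hence, with probability $\gg1$, the cap $C^r(x)$ is empty and $M^{1/c}(y')\subset\Pi$.

Let $y:=(1-\theta)x+\theta y'$, where the constant $\theta\le1/2$ is so small that $y\in C^2(x)$. Then $y\sim_cx$ and $y\sim_cy'$. So $[x,M^{1/c}(y')]$ contains $M^\eps(y)$ for some $\eps\gg1$. The flats in $\cF_\eps(y)$ meet this set, and they meet $K$ only within $C^r(x)$. Their measure is $\gg w_i$ by Lemma \ref{lem:doubling}. Both claims follow.
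\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
By \eqref{eq:poincare} and Lemmas \ref{lem:approx}(a) and \ref{lem:lower}, $\Var V_j(\Pi)\asymp\sigma^2$. A flat that misses $K_{(t)}$ and meets $[K_{(t)},x]$ is shielded by a cap that misses $K_{(t)}$ and contains $x$. Such a cap has volume at most $3t$. Lemma \ref{lem:cover}, applied to the caps of volume $3t$ containing $x$, therefore gives
\begin{equation}\label{eq:Delta}
\Delta_N\ll H_c\,.
\end{equation}
Together with Lemmas \ref{lem:H} and \ref{lem:lower}, this shows that $\Sigma_N\asymp\sigma$.

It remains to pass from $\Pi$, with intensity $N$, to $K_N$. Let $\tau:=\beta(\log N)/N$. By Lemma \ref{lem:empty}, both polytopes contain $K_{(\tau)}$ outside an event of probability $\ll N^{1-\beta/c}$. Recall that $\sigma\gg N^{-c}$. So, for large $\beta$ and up to errors that are $o(\sigma)$ in $L^2(\PP)$, we may replace each polytope by the convex hull of $K_{(\tau)}$ and of the sample points in $K\setminus K_{(\tau)}$. This last set has volume $p\to0$.

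The laws of the two samples in $K\setminus K_{(\tau)}$ differ only through the number $k$ of points. If $P_a$ denotes a Poisson variable with mean $a$, the density of the binomial law with respect to the Poisson law is
\[
\PP(P_{N-Np}=N-k)/\PP(P_N=N)\le1+o(1)\,,
\]
uniformly in $k$, by Stirling's formula. Hence the total variation distance tends to zero, and \eqref{eq:ui} carries over to the binomial model. It follows that the two means differ by $o(\sigma)$ and the two variances by $o(\sigma^2)$.
\end{proof}

The last argument applies also to the two independent blocks $X_1,\ldots,X_N$ and $X_{N+1},\ldots,X_{\lfloor\gamma N\rfloor}$. Thus (J) and (C) are equivalent to the corresponding statements for nested Poisson processes, and we shall use them in that form.

\begin{proof}[Proof that {\rm(L)} and {\rm(J)} are equivalent and imply {\rm(C)}]
We first show that (L) is equivalent to
\begin{equation}\label{eq:UAN}
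w_*/\sigma\to0\,.
\end{equation}
On the set $S_i$ belonging to the largest weight we have $\Delta_N\gg w_*$, and $N|S_i|\gg1$. So (L) implies \eqref{eq:UAN}. Conversely, assume \eqref{eq:UAN} and fix $\theta\le1/2$. By \eqref{eq:Delta} and Lemma \ref{lem:H}, the set $\{\Delta_N>\eps\Sigma_N\}$ eventually lies in $\{v<\theta t\}$. The expression in (L) is then $\ll(\log\theta)^{-2}$, and we let $\theta\to0$.

Assume \eqref{eq:UAN}, and consider a fixed linear combination of the centred variables $Z/\sigma$ at the two intensities. By Lemma \ref{lem:approx}(b), it is within $O(\eps)$ in $L^2(\PP)$ of a sum $\sigma^{-1}\sum\xi_i$ as in \eqref{eq:sum}. We have $\sum w_i^3\le w_*\sigma^2$ and $\sum w_i^4\le w_*^2\sigma^2$. So, by \eqref{eq:stein}, every subsequential limit of this sum is a possibly degenerate centred Gaussian variable. Letting $\eps\to0$ and using the Cram\'er--Wold device, we obtain (J). In turn, (J) and \eqref{eq:ui} give (C).

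Finally, assume (J), and suppose that $w_*\ge c_0\sigma$ along a subsequence, for some $c_0>0$. Fix a small $h>0$ and let $U:=V_j([\eta\cup\tilde\eta])-V_j([\eta])$ as in Lemma \ref{lem:approx}(c). Let $S$ be the set $S_i$ belonging to the largest weight, and let $U_0$ be $U$ computed without the points of $\tilde\eta$ in $S$. The law of $U_0$ is that of $U$ conditioned on $\tilde\eta\cap S=\emptyset$, an event of probability at least $1/2$. Hence $\EE(U_0-\EE U)^2\ll h^{1/c}\sigma^2$.

With probability $\gg h$, the process $\tilde\eta$ has exactly one point in $S$. Given this, the proof of Lemma \ref{lem:lower} shows that $U-U_0\gg w_*$ with a probability bounded below independently of $h$. By Chebyshev's inequality there is thus a number $y>0$ such that, for all small $h$,
\[
\PP(U-\EE U\ge y\sigma)\gg h\,.
\]
On the other hand, by (J), every limit of $(U-\EE U)/\sigma$ is centred Gaussian with variance $\ll h^{1/c}$. Therefore $h\ll\exp(-y^2h^{-1/c}/c)$, which is false for small $h$.
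\end{proof}

For $j=n$ the flats are points, so $w_i\asymp t$. The sets $B_c(x_i)$ cover $K\setminus K_{(t)}$, so the number of points $x_i$ tends to infinity by \eqref{eq:BL}. Hence \eqref{eq:UAN} always holds in this case.

\section{Proof of Theorem \ref{thm:clt} for the mean width}\label{sec:mw}

Let $j=1$; we have to show that (C) implies \eqref{eq:UAN}. Let $h_K$ be the support function of $K$, and for $u\in\SS^{n-1}$ put $\ell^u:=h_K(u)-\langle\,\cdot\,,u\rangle$. Let $C_s(u)=K\cap\{\ell^u\le b_s(u)\}$ be the cap of volume $s$ in direction $u$. We write $\hat w(u)$ for the weight of the centroid of $C_t(u)$.

We represent each hyperplane as $\{\ell^u=b\}$, where $K\cap\{\ell^u\le b\}$ is the smaller of its two caps. Then $\mu$ is a multiple of $\mathrm du\dint b$. Outside an event of probability $\ll e^{-N/c}$, a hyperplane misses $\Pi$ exactly when its smaller cap is empty. This event is negligible and will be ignored. For $U\subset\SS^{n-1}$, we write $Z(U)$ for the contribution of the hyperplanes with $u\in U$.

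\begin{lemma}\label{lem:mid}
Let $k\ge0$ be an integer with $s:=2^kt<1/2$. There are sets $Q_{i,k}\subset\SS^{n-1}$ with the following properties. If $C_s(u)$ and $C_s(u')$ intersect, then $u,u'\in Q_{i,k}$ for some $i$. Moreover,
\[
\int_{Q_{i,k}}b_s(u)\dint u\ll2^{ck}w_i\,,\qquad\text{and}\qquad\hat w(u)\ll2^{ck}w_i\quad\text{for }u\in Q_{i,k}\,.
\]
\end{lemma}

\begin{proof}
For $v(x)\asymp t$ and $\Lambda\ge1$ put $\Theta_\Lambda(x):=\{u:\ell^u(x)\le\Lambda b(x)\}$. We first show that
\begin{equation}\label{eq:mw}
w(x)\ll b(x)\,|\Theta_c(x)|\,,\qquad b(x)\,|\Theta_\Lambda(x)|\ll\Lambda^cw(x)\,.
\end{equation}
The first bound follows from \eqref{eq:width}. For the second, parametrise hyperplanes as $\{\langle\,\cdot\,,\zeta\rangle=1\}$. On the region $\|\zeta\|\asymp1$, the measure $\mu$ is comparable to Lebesgue measure. Let $\zeta_0$ represent the base of $C(x)$, and let $\Xi$ be the set of $\zeta$ for which $g:=1-\langle\,\cdot\,,\zeta\rangle$ belongs to $\cL$ and satisfies $g(x)\le c\Lambda b(x)$. It contains $(1-r)u/h_K(u)$ for $u\in\Theta_\Lambda(x)$ and $0\le r\le b(x)$. Thus $|\Xi|\gg b(x)|\Theta_\Lambda(x)|$.

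For $\zeta\in\Xi$, the hyperplane represented by $(1-\theta)\zeta_0+\theta\zeta$ is the zero set of
\[
(1-\theta)\frac{\ell_x-1}{\ell_x(0)-1}+\theta g\,.
\]
It meets $K$ only within $C(x)$. Now $1/(\ell_x(0)-1)\gg b(x)$, and $M^{1/2}(x)$ contains a point with $\ell_x\le1-1/c$, on the segment from $x$ to an apex of $C(x)$. For $\theta=1/(c\Lambda)$, the displayed function is negative at that point and non-negative at $x$. So all these hyperplanes belong to $\cF_{1/2}(x)$, and $w(x)\gg\theta^n|\Xi|$. This proves \eqref{eq:mw}.

Put $\Lambda_k:=c2^k$ and $Q_{i,k}:=\{u:\ell^u(x_i)+b_s(u)\le\Lambda_kb(x_i)\}$. The bound for the integral follows from \eqref{eq:mw}. Let $u\in Q_{i,k}$, let $y$ be the centroid of $C_t(u)$, and let $u''\in\Theta_c(y)$. Then $\ell^{u''}\ll b_t(u)$ on $C_t(u)\subset B_c(y)$, so $\ell^{u''}\ll b_t(u)+\ell^u$ on $K$ by \eqref{eq:cap}. Hence $\Theta_c(y)\subset\Theta_{c\Lambda_k}(x_i)$, and \eqref{eq:mw} gives the bound for $\hat w(u)$.

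Finally, let $C_s(u)$ and $C_s(u')$ intersect, and assume that $\beta:=b_s(u)\ge b_s(u')$. Put $m:=(u+u')/\|u+u'\|$. The function $\ell^u+\ell^{u'}-\|u+u'\|\ell^m$ is constant. Evaluating it at a common point of the two caps, we find that $\ell^u+\ell^{u'}\le2\ell^m+2\beta$ on $K$. So the cap $K\cap\{\ell^m\le\beta\}$ lies in $K\cap\{\ell^u\le4\beta\}$ and has volume at most $4^ns$. By \eqref{eq:slab}, $b_s(m)\gg\beta$. At the centroid $x$ of $C_s(m)$, the numbers $\ell^u(x)$, $\ell^{u'}(x)$ and $\beta$ are therefore all $\ll b_s(m)\asymp b(x)$. Choose $i$ with $x\sim_{c2^k}x_i$. Then $u,u'\in Q_{i,k}$.
\end{proof}

We also need a lower tail bound. Let $\nu$ be a finite measure on caps, and put
\[
Z_0:=\int\one\{C\text{ empty}\}\,\nu(\mathrm dC)\,,\qquad\Gamma:=\iint\one\{C\cap C'\ne\emptyset\}\,\PP(C\cup C'\text{ empty})\,\nu(\mathrm dC)\,\nu(\mathrm dC')\,.
\]
Then, for $y>0$,
\begin{equation}\label{eq:janson}
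\PP(Z_0\le\EE Z_0-y)\le e^{-y^2/(2\Gamma)}\,.
\end{equation}
This is Janson's inequality \cite{Janson,RW}, and his proof applies as follows. Given $C$, let $Z_1$ be the part of $Z_0$ that comes from the caps meeting $C$. The rest of $Z_0$ is independent of $\eta\cap C$. For $\theta>0$, Harris' inequality gives
\[
\EE[e^{-\theta Z_0}\,|\,C\text{ empty}]\ge(1-\theta\,\EE[Z_1\,|\,C\text{ empty}])\,\EE e^{-\theta Z_0}\,.
\]
Integration over $C$ yields $-\frac{\mathrm d}{\mathrm d\theta}\log\EE e^{-\theta Z_0}\ge\EE Z_0-\theta\Gamma$, and \eqref{eq:janson} follows by Markov's inequality.

\begin{proof}[Proof that {\rm(C)} implies {\rm(L)} if $j=1$]
Assume (C), and suppose that $w_*\ge c_0\sigma$ along a subsequence. For $\delta\in\{1,\frac12,\frac13,\ldots\}$ put $U_\delta:=\{u:\hat w(u)\ge\delta\sigma\}$. Pass to a further subsequence along which the following hold. The centred versions of $Z/\sigma$ and of all the $Z(U_\delta)/\sigma$ converge jointly in distribution, to variables $W$ and $Y_\delta$. The probability measure with mass $w_i^2/\sigma^2$ at $w_i/\sigma$, for each $i$, converges weakly to a measure $\pi$ on $[0,1]$. Then $W$ is Gaussian, and $\pi((0,\delta])\to0$ as $\delta\to0$.

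\emph{Step 1: the $Y_\delta$ converge to a non-degenerate Gaussian variable.} Fix $\eps$ and the corresponding $A$ in Lemma \ref{lem:approx}(b). If a hyperplane $E$ with normal $u$ has $t/A\le v(E)\le At$, then $w(z(E))$ and $\hat w(u)$ agree up to a factor $cA^c$, by Lemma \ref{lem:doubling}. So \eqref{eq:sum} shows that, for $\delta'<\delta$,
\[
\EE(Y_{\delta'}-Y_\delta)^2\ll\eps^2+A^c\,\pi((0,cA^c\delta])\,.
\]
Hence $Y_\delta$ converges in $L^2$ to some $Y$ as $\delta\to0$.

For the same reason, $Z'(U_\delta)$ and $Z'(\SS^{n-1}\setminus U_{\delta'})$ depend on disjoint regions once $\delta'<\delta/(cA^c)$. The joint characteristic function of $Y_\delta$ and $W-Y_{\delta'}$ then factorises at each point up to an error $O(\eps)$. Letting $\delta'$, $\delta$ and $\eps$ tend to zero, in this order, we see that $Y$ and $W-Y$ are independent. By Cram\'er's theorem, $Y$ is Gaussian. For small $\delta$, the hyperplanes provided by Lemma \ref{lem:lower} for the largest weight have their normals in $U_\delta$. So \eqref{eq:poincare} and \eqref{eq:ui} give $\Var Y\gg c_0^2$.

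\emph{Step 2: the lower tail of $Y$ is lighter than any Gaussian tail.} Let $\Gamma(U)$ be the quantity $\Gamma$ belonging to $Z(U)$. Group the pairs of caps according to the dyadic size of the larger volume. By Lemma \ref{lem:mid},
\begin{equation}\label{eq:Gamma}
\Gamma(U)\ll e^{-N/c}+\sum_{k:\,2^kt<1/2}e^{-2^k/c}\,2^{ck}\sum_{i:\,Q_{i,k}\cap U\ne\emptyset}w_i^2\,.
\end{equation}
Given $\eps>0$, choose $k_0$ so that the terms with $k>k_0$ contribute at most $\eps\sigma^2$ to $\Gamma(U)$, for every $U$. For a small fixed $\delta$, let $U^*$ be the union of the sets $Q_{i,k}$ with $k\le k_0$ and $w_i\ge\delta\sigma$. At most $\delta^{-2}$ indices $i$ occur. By \eqref{eq:slab}, a cap in direction $u$ of width $rb_t(u)$, $r\ge1$, and of volume at most $1/2$, has volume at least $rt/n$. Hence $\EE Z(U^*)\ll\int_{U^*}b_t(u)\dint u$. By Lemma \ref{lem:mid}, $\EE Z(U^*)\le M\sigma$ with $M$ independent of $N$.

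Now let $U:=U_{\delta'}\setminus U^*$. If $k\le k_0$ and $Q_{i,k}$ meets $U$, then $2^{-ck_0}\delta'\sigma\ll w_i<\delta\sigma$, by Lemma \ref{lem:mid}. Thus \eqref{eq:Gamma} gives
\[
\limsup_N\Gamma(U)/\sigma^2\le\eps+c\,2^{ck_0}\pi((0,\delta])\le2\eps
\]
for every $\delta'$, provided that $\delta$ was chosen small enough. Since $Z(U_{\delta'}\cap U^*)$ is non-negative with mean at most $M\sigma$, \eqref{eq:janson} yields $\PP(Y_{\delta'}<-M-y)\le e^{-y^2/(4\eps)}$ for all $y>0$. Letting $\delta'\to0$, we get the same bound for $Y$. For $2\eps<\Var Y$ and large $y$, this contradicts Step 1.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

By \eqref{eq:BL}, the number of points $x_i$ is $\ll t^{-\frac{n-1}{n+1}}$. Put $m:=n-j$.

\subsection*{An upper bound for the weights.}
Let $x=x_i$ and $b=b(x)$, and let $u$ be the normal of $C(x)$. Suppose that $C(x)$ contains a circular cylinder with axis parallel to $u$, height $\gg b$ and radius $\rho\gg b$. Put $B:=B_c(x)\supset C(x)$. Let $z(E)\sim_{A_0}x$, let $u'$ be the normal of $C(E)$, and put $L:=E^\perp$, so that $u'\in L$. By \eqref{eq:width}, the width of $B$ in direction $u'$ is $\ll b$.

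Looking at the cylinder, we conclude that the angle between $u$ and $L$ is $\ll b/\rho$. Also, $B|L$ has volume $\ll b$. Moreover, $B$ has a section parallel to $E$ of $m$-dimensional volume $\gg\rho^m$, so $B|L$ has volume $\ll t/\rho^m$ by the Rogers--Shephard inequality for sections and projections \cite{RS}. Therefore
\begin{equation}\label{eq:wupper}
w(x)\ll(b/\rho)^m\min\{b,\,t/\rho^m\}\,.
\end{equation}
If $\partial K$ is of class $C^{1,\alpha}$, we may take $\rho\asymp b^{1/(1+\alpha)}$. Maximising over $b$ gives
\begin{equation}\label{eq:wstar}
w_*\ll t^{\frac{1+\alpha+m\alpha}{1+\alpha+m}}\,.
\end{equation}

\subsection*{A lower bound for the variance.}
We claim that
\begin{equation}\label{eq:sigmalower}
\sigma^2\gg t^{\frac{n+3}{n+1}}
\end{equation}
if $j=1$, or if the curvature is positive on a set of positive measure. Put $h:=t^{2/(n+1)}$.

First let $j=1$. By Alexandrov's theorem applied to $h_K$, there is a set of directions $u$ of positive measure such that $K$ lies in a ball of fixed radius that touches $K$ with normal $u$. For these directions $b_t(u)-b_{t/2}(u)\gg b_t(u)\gg h$. So $\sum w_i\gg\mu\{E:t/6\le v(E)\le t\}\gg h$, and the Cauchy--Schwarz inequality gives \eqref{eq:sigmalower}.

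In the second case there is a subset of $\partial K$ of positive measure at whose points $K$ has inner and outer tangent balls of fixed radii. Let $p$ be such a point, with outer normal $u$, and put $x:=p-hu$. Then $v(x)\asymp t$. The region $M^{1/2}(x)$ has diameter $\ll\sqrt h$, and it contains a cylinder of height $\gg h$ and radius $\gg\sqrt h$. Consider the flats that meet $M^{1/2}(x)$ and whose orthogonal complement makes an angle at most $\sqrt h$ with $u$. They have measure $\gg h^{m/2}h^{(j+1)/2}=t$. Each is shielded by a cap of volume $\ll t$ containing $x$, as the outer ball shows, so $z(E)\sim_cx$. Hence $w(x)\gg t$. We can choose $\gg h^{-(n-1)/2}$ such points $p$ at mutual distances at least $c\sqrt h$, and \eqref{eq:sigmalower} follows from \eqref{eq:net}.

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The exponent in \eqref{eq:wstar} exceeds $\frac{n+3}{2(n+1)}$ exactly when $\alpha>\alpha_{n,j}$. So \eqref{eq:UAN} follows from \eqref{eq:sigmalower}.

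(b) Here $\alpha=1$. The Gauss map is Lipschitz and surjective, so the curvature is positive on a set of positive measure, and (a) applies. By \eqref{eq:wstar} we have $w_*\ll t$, whence $\sigma^2\ll t^{2-\frac{n-1}{n+1}}$. This matches \eqref{eq:sigmalower}.

(c) Let $\partial K$ be the graph of $y\mapsto\|y\|^{1+\alpha}$ near a point $p$, and smooth with positive curvature elsewhere. Put $r_0:=t^{1/(n+\alpha)}$. The cap of volume $t$ with apex $p$ has radius $\asymp r_0$ and width $\asymp r_0^{1+\alpha}$. By \eqref{eq:mw}, its centroid has weight $\gg r_0^{1+\alpha}r_0^{\alpha(n-1)}=r_0^{1+n\alpha}$. In view of \eqref{eq:wstar}, $w_*\asymp r_0^{1+n\alpha}$.

By scaling, only $\ll1$ of the caps $C(x_i)$ have their apex within distance $cr_0$ of $p$. At distance $\asymp r\ge cr_0$ from $p$, all principal curvatures are of order $\kappa:=r^{\alpha-1}$. A cap of volume $t$ located there has radius $\rho\asymp(t/\kappa)^{1/(n+1)}$ and width $\asymp\kappa\rho^2$. There are $\ll(r/\rho)^{n-1}$ corresponding points $x_i$, and their weights are $\ll t\kappa^{n-1}$ by \eqref{eq:wupper}. Their contribution to $\sigma^2$ is thus
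\[
\ll t^{\frac{n+3}{n+1}}\,r^{(n-1)\left(1-(1-\alpha)\frac{2n+3}{n+1}\right)}\,.
\]
The exponent of $r$ is negative because $\alpha<\frac{n+2}{2n+3}$, and for $r=r_0$ the expression equals $r_0^{2(1+n\alpha)}$. Summing over dyadic $r$ gives $\sigma\ll w_*$. So (L) fails, and by Theorem \ref{thm:clt} so does (C).
\end{proof}

\end{document}
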